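\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf The internal zonotopal algebra and the hard Lefschetz theorem}\\

{\small
\begin{quote}
\noindent {\em Abstract.}
We prove an injective hard Lefschetz theorem for the internal zonotopal algebra
of a hyperplane arrangement in characteristic zero, and hence for the cohomology
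of graphical configuration spaces of $SU(2)$ modulo translation. We determine
all of the Lefschetz classes, and we prove mixed Hodge--Riemann relations for
connected real arrangements. This supplies the $g$-element that is missing from
the face ring of the broken circuit complex.
\end{quote}}

\section{Introduction}

Let $\cA$ be a hyperplane arrangement, and let $Z$ be the space of linear
relations among its defining forms. We study the quotient $D_\cA$ of $\Sym Z$
in which a relation involving $m$ hyperplanes has vanishing $(m-1)^{\text{st}}$
power. This is the internal zonotopal algebra of the Gale dual of $\cA$,
introduced by Holtz and Ron \cite{HR} and by Ardila and Postnikov
\cite{AP,APc}. Its Hilbert function is the $h$-vector $(h_0,\ldots,h_s)$ of the
broken circuit complex of $\cA$. When $\cA$ comes from a graph, the $h$-vector
records the chromatic polynomial, and $D_\cA$ is the cohomology ring of a space
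of configurations in $SU(2)$ \cite{CDBHP}.

Given a graded algebra $A$ with top degree $s$, a class $\alpha\in A^1$ is
called a {\bf $g$-element} if $\alpha^{s-2i}:A^i\to A^{s-i}$ is injective for
all $i\leq s/2$. For the independence complex of a matroid, a suitable Artinian
reduction of the face ring has a $g$-element. This was proved by Hausel and
Sturmfels \cite{HS} for matroids realizable over $\Q$ and by Swartz
\cite{Swartz} in general; see also \cite{Hausel}. Swartz pointed out that the
corresponding statement for broken circuit complexes is false, and he asked
whether its numerical consequences hold nonetheless. The inequalities
$h_i\leq h_{s-i}$ and $h_0\leq\cdots\leq h_{\lfloor s/2\rfloor}$ were later
derived by Juhnke-Kubitzke and Le \cite{JKL} from the log concavity of the
$h$-vector, which is due to Huh \cite{Huh} in characteristic zero and to
Ardila, Denham, and Huh \cite{ADH} in general. That argument is numerical, and
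it does not produce an algebra with a $g$-element.

The approach that works for independence complexes depends on the algebra being
level, so that every nonzero class survives in a Gorenstein quotient with the
same top degree. The $h$-vector of a broken circuit complex need not be the
Hilbert function of any level algebra (Example \ref{theta}). We show that
$D_\cA$ has a $g$-element all the same. In fact, every class of degree one
satisfies a Lefschetz theorem, in a range that depends only on its order of
nilpotence (Theorem \ref{main}):

\begin{theorem*}
Let $\cA$ be an arrangement in characteristic zero. If $\alpha\in D_\cA^1$ and
$\alpha^\nu\neq 0$, then multiplication by $\alpha^{\nu-2i}$ is injective on
$D_\cA^i$ for all $i\leq\nu/2$.
\end{theorem*}

We also decide when $\alpha^\nu$ is nonzero (Theorem \ref{flags}), and we
exhibit convex cones of classes that satisfy mixed Lefschetz and Hodge--Riemann
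theorems (Theorem \ref{mixed}). The essential input is a recent theorem of
Crowley and Proudfoot \cite{CP}, which identifies $D_\cA$ with an algebra of
differential forms first considered for the braid arrangement by Cachazo,
Early, Guevara, and Mizera \cite{CEGM}. Our observation is that this places
$D_\cA$ inside of an exterior algebra over a field, where Lefschetz theorems
are linear algebra. Injectivity passes to subalgebras whether or not they are
level. The method needs a realization in characteristic zero, and we prove
nothing about other matroids.

We state the results in Section \ref{sec:results}, along with their
consequences for $h$-vectors and for configuration spaces. The proofs of the
three theorems occupy Section \ref{sec:proofs}.

\section{Results}\label{sec:results}

We first recall the algebra $D_\cA$ (Section \ref{sec:iz}). We then state the
Lefschetz theorem (Section \ref{sec:main}) and its refinement over the real
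numbers (Section \ref{sec:real}), and we specialize to graphs
(Section \ref{sec:graphs}).

\subsection{The internal zonotopal algebra}\label{sec:iz}

Fix a field $\F\subset\C$. This is no loss of generality in characteristic
zero, since all of our data will be defined over a finitely generated field.
Let $V$ be a vector space of dimension $r$ over $\F$, and put $U:=V^*$. An
{\bf arrangement} $\cA$ is a finite collection $(\chi_e)_{e\in E}$ of nonzero
vectors that span $U$. Let
$$Z:=\Big\{\alpha=(a_e)\in\F^E\;\Big|\;\sum_e a_e\chi_e=0\Big\},$$
and let $m(\alpha)$ be the number of nonzero coordinates of $\alpha$. We define
$$D_\cA:=\Sym Z\,\big/\,\big\langle \alpha^{m(\alpha)-1}\mid 0\neq\alpha\in Z\big\rangle,$$
with $Z$ in degree one. We use the same symbol for an element of $Z$ and for
its image in $D_\cA^1$. Rescaling the vectors $\chi_e$ does not change the
isomorphism class of $D_\cA$.

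Let $T(x,y)$ be the Tutte polynomial of the matroid of $\cA$, and let $c$ be
its number of connected components. By \cite{HR,AP,APc}, we have
$$\sum_i \dim D_\cA^i\; t^i\;=\;t^r\,T(1/t,0)\;=\;h_0+h_1t+\cdots+h_st^s,$$
where $s:=r-c$ and $h_s>0$. This is the $h$-polynomial of the broken circuit
complex.

\subsection{The Lefschetz theorem}\label{sec:main}

We now state our main result.

\begin{theorem}\label{main}
Suppose that $\alpha\in D_\cA^1$ and $\alpha^\nu\neq 0$. For every
$i\leq\nu/2$, the map
$$\alpha^{\nu-2i}:D_\cA^i\longrightarrow D_\cA^{\nu-i}$$
is injective.
\end{theorem}

\begin{corollary}\label{sub}
Let $A\subset D_\cA$ be a subalgebra generated in degree one, with top degree
$\nu$. A class $\alpha\in A^1$ is a $g$-element for $A$ if and only if
$\alpha^\nu\neq 0$, and such classes form a nonempty Zariski open set. In
particular, $D_\cA$ has a $g$-element.
\end{corollary}

\begin{proof}
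The condition $\alpha^\nu\neq 0$ is the case $i=0$ of the definition, and it
implies the other cases by Theorem \ref{main}. In characteristic zero,
$\Sym^\nu A^1$ is spanned by $\nu^{\text{th}}$ powers. Since it surjects onto
$A^\nu\neq 0$, the open set is nonempty.
\end{proof}

Recall that an {\bf $M$-sequence} is the Hilbert function of a graded algebra
that is generated in degree one, or equivalently a sequence that satisfies
Macaulay's inequalities. We put $h_i:=0$ for $i<0$ and for $i>s$.

\begin{corollary}\label{numerical}
For every $k\geq 1$, the numbers $h_i-h_{i-k}$ for $0\leq i\leq (s+k)/2$ form
an $M$-sequence.
\end{corollary}

\begin{proof}
Let $\alpha$ be a $g$-element. If $k\leq i\leq(s+k)/2$, then
$k\leq s-2(i-k)$, so $\alpha^k$ is injective on $D_\cA^{i-k}$. The numbers in
question are therefore the dimensions of the graded pieces of
$D_\cA/\langle\alpha^k\rangle$.
\end{proof}

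\begin{remark}
The case $k=1$ of Corollary \ref{numerical}, along with the inequalities
$h_i\leq h_{s-i}$, gives the numerical statement that Swartz asked about, for
matroids that are realizable in characteristic zero.
\end{remark}

To apply Theorem \ref{main} to a particular class, we need to know which of its
powers vanish. Given $\alpha=(a_e)\in Z$ and a flat $F\subset E$, let
$$\alpha(F):=\sum_{e\in F}a_e\chi_e\in U.$$

\begin{theorem}\label{flags}
We have $\alpha^k\neq 0$ in $D_\cA$ if and only if there is a chain of flats
$F_1\subset\cdots\subset F_k$, with $F_i$ of rank $i$, such that
$\alpha(F_1),\ldots,\alpha(F_k)$ are linearly independent. In particular,
$\alpha$ is a $g$-element if and only if there is such a chain with $k=s$.
\end{theorem}

\begin{remark}
The range of degrees in Theorem \ref{main} cannot be enlarged, even when the
Hilbert function is still increasing. Let $\cA$ be the direct sum of $2k$
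arrangements, each consisting of five lines in a plane. Then $D_\cA$ is the
tensor product of $2k$ algebras with Hilbert series $1+3t$, so that $s=2k$ and
$h_k<h_{k+1}$. Write a general class as $\alpha=\alpha_1+\cdots+\alpha_{2k}$,
with one nonzero term from each factor. Since $\alpha_j^2=0$ for all $j$, the
nonzero class $\prod_{j=1}^k(\alpha_{2j-1}-\alpha_{2j})\in D_\cA^k$ is killed
by $\alpha$. Failures of the weak Lefschetz property arising from tensor
products are studied by Gaubatz and Schenck \cite{GS} for Artinian Orlik--Terao
algebras.
\end{remark}

\subsection{Real arrangements}\label{sec:real}

Assume that $\F=\R$ and $r\geq 2$. Choose an element $e_0\in E$ and a chamber
$C\subset V$, and change signs so that every $\chi_e$ is positive on $C$.
Consider the open convex cone
$$\cK:=\{\alpha\in Z\mid a_e>0\text{ for all }e\neq e_0\}.$$

\begin{theorem}\label{mixed}
Suppose that $\cK$ is nonempty. Then $s=r-1$, and there is a linear function
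$\deg:D_\cA^s\to\R$ with the following properties. Let $i\leq s/2$, let
$\alpha_0,\alpha_1,\ldots,\alpha_{s-2i}\in\cK$, and put
$\Omega:=\alpha_1\cdots\alpha_{s-2i}$.
\begin{enumerate}
\item Multiplication by $\Omega$ is an injection from $D_\cA^i$ to $D_\cA^{s-i}$.
\item If $0\neq f\in D_\cA^i$ and $\alpha_0\Omega f=0$, then
$(-1)^i\deg(\Omega f^2)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
If the matroid of $\cA$ is connected, then for any $e_0$ we can choose $C$ so
that $\cK$ is nonempty. Indeed, there is a chamber whose closure meets the
kernel of $\chi_{e_0}$ only at the origin, since such chambers are counted by
twice the beta invariant \cite{GZ}. For this chamber, $\chi_{e_0}$ lies in the
interior of the cone spanned by the remaining $\chi_e$, so it is a combination
of them with strictly positive coefficients.
\end{remark}

\subsection{Graphical configuration spaces}\label{sec:graphs}

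Let $\Gamma$ be a simple connected graph with $n$ vertices and $b$ blocks.
Orient the edges, and let $\cA$ consist of the forms $x_i-x_j$ for all edges
$i\to j$. Then $Z$ is the space of flows on $\Gamma$, and $s=n-1-b$. For any
space $X$, let $\Conf(\Gamma,X)$ be the space of maps from the vertices to $X$
that separate adjacent vertices. Following Moseley, Proudfoot, and Young
\cite[Section 2]{MPY}, we consider the quotient
$$Y_\Gamma:=\Conf(\Gamma,SU(2))/SU(2)$$
by left translation. Crowley, Dorpalen-Barry, Henriques, and Proudfoot
\cite[Theorem 1.9]{CDBHP} prove that there is a ring isomorphism
$D_\cA\cong H^*(Y_\Gamma;\Q)$ that doubles degrees. Theorem \ref{main} and
Corollary \ref{sub} thus have the following translation.

\begin{corollary}\label{conf}
If $\alpha\in H^2(Y_\Gamma;\Q)$ and $\alpha^\nu\neq 0$, then
$$\alpha^{\nu-2i}:H^{2i}(Y_\Gamma;\Q)\longrightarrow H^{2\nu-2i}(Y_\Gamma;\Q)$$
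is injective for all $i\leq\nu/2$. For general $\alpha$, we may take
$\nu=n-1-b$.
\end{corollary}

\begin{remark}
If $\hat\Gamma$ is the cone over $\Gamma$, then translating the cone vertex to
the identity identifies $Y_{\hat\Gamma}$ with $\Conf(\Gamma,\R^3)$
\cite[Section 2]{MPY}. The first assertion of Corollary \ref{conf} therefore
also holds for $\Conf(\Gamma,\R^3)$.
\end{remark}

\begin{example}
Suppose that $1\to 2\to\cdots\to n\to 1$ is a Hamiltonian cycle in $\Gamma$,
and let $\alpha$ be the unit flow around it. For $1\leq i\leq n-2$, let $F_i$
consist of all edges among the first $i+1$ vertices. Then
$\alpha(F_i)=x_1-x_{i+1}$, and these forms are independent. By Theorem
\ref{flags}, every Hamiltonian cycle is a $g$-element.
\end{example}

\begin{example}\label{theta}
Let $\Gamma=K_{2,n}$ with $n\geq 3$. The $h$-polynomial is $(1+t)^n-t$, so that
$s=n$, $h_s=1$, and $h_1\neq h_{s-1}$. A level algebra with this Hilbert
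function would be Gorenstein, which would force the $h$-vector to be symmetric.
Hence there is no such algebra. On the other hand, $\Gamma$ consists of $n$
paths with common endpoints. Orient the first path backward and the others
forward, choose $C$ to correspond to the acyclic orientation in which all paths
point forward, and note that a flow is given by its values $c_1,\ldots,c_n$ on
the paths, measured in the forward direction, subject to $\sum c_j=0$. We will
see in Remark \ref{theta2} that this flow is a $g$-element exactly when every
$c_j$ is nonzero.
\end{example}

\section{Proofs via differential forms}\label{sec:proofs}

We now realize $D_\cA$ inside of an algebra in which the three theorems can be
checked by linear algebra.

\subsection{Two exterior algebras}

Given a finite dimensional vector space $W$ over a field $K$ of characteristic
zero, let
$$B(W):=\bigoplus_i\;\Lambda^iW\otimes\Lambda^iW,\qquad
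(u\otimes w)(u'\otimes w'):=(u\wedge u')\otimes(w\wedge w').$$
This is a commutative graded algebra. An element of $B^1(W)=W\otimes W$ may be
regarded as a square matrix, and so it has a rank.

\begin{lemma}\label{linear}
Let $\omega\in B^1(W)$ have rank $\rho$. Then $\omega^k\neq 0$ if and only if
$k\leq\rho$. Furthermore, multiplication by $\omega^k$ is injective on $B^i(W)$
whenever $0\leq k\leq\rho-2i$.
\end{lemma}

\begin{proof}
Choose two bases $(u_j)$ and $(w_j)$ of $W$ such that
$\omega=y_1+\cdots+y_\rho$, where $y_j:=u_j\otimes w_j$. Each $y_j$ squares to
zero and the squarefree monomials in the $y_j$ are independent, which proves
the first assertion.

The algebra $B(W)$ has a basis consisting of the elements $u_I\otimes w_J$ with
$|I|=|J|$. We sort these according to the three sets
$$P:=I\smallsetminus J,\qquad P':=J\smallsetminus I,\qquad
Q:=(I\cap J)\smallsetminus[\rho].$$
Fix $P$, $P'$, and $Q$. Put $p:=|P|=|P'|$ and
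$N:=[\rho]\smallsetminus(P\cup P')$, so that $|N|\geq\rho-2p$. Up to sign, the
corresponding basis elements are
$$(u_P\otimes w_{P'})\prod_{j\in Q}y_j\prod_{j\in S}y_j\qquad\text{for }S\subset N.$$
Their span is preserved by $\omega$, and $B(W)$ is the direct sum of these
spans. Each span may be identified with the algebra
$K[y_j\mid j\in N]/\langle y_j^2\rangle$, with degrees shifted up by $p+|Q|$
and with $\omega$ acting as $\sum_{j\in N}y_j$. This is the raising operator on
the $|N|^{\text{th}}$ tensor power of the standard representation of
$\mathfrak{sl}_2$, so its $k^{\text{th}}$ power is injective in unshifted
degree $\ell$ whenever $k\leq|N|-2\ell$. An element of $B^i(W)$ in this span
has $\ell=i-p-|Q|\leq i-p$, and therefore
$$|N|-2\ell\;\geq\;(\rho-2p)-2(i-p)\;=\;\rho-2i.$$
This proves the second assertion.
\end{proof}

\subsection{The generic point}

Let $K:=\F(V)$ be the field of rational functions on $V$, and put
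$U_K:=K\otimes_\F U$. To keep the scalar $\chi_e\in K$ apart from the vector
$\chi_e\in U\subset U_K$, we denote the latter by $d\chi_e$. For
$\alpha=(a_e)\in Z$, define
\begin{equation}\label{xi}
\xi(\alpha):=\sum_{e\in E}\frac{a_e}{\chi_e}\;d\chi_e\otimes d\chi_e\;\in\;B^1(U_K).
\end{equation}
We will use the following result of Crowley and Proudfoot
\cite[Theorem A]{CP}.

\begin{theorem}\label{cp}
The map $\xi$ extends to an injective homomorphism of graded $\F$-algebras
$$\xi:D_\cA\longrightarrow B(U_K).$$
\end{theorem}

In \cite{CP}, the coefficients are taken to lie in the Orlik--Terao algebra,
which is the subalgebra of $K$ generated by the functions $1/\chi_e$. Their
algebra $\mathrm{IZ}(\cA^!)$ is our $D_\cA$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\xi$ is injective and $\alpha^\nu\neq 0$, we have
$\xi(\alpha)^\nu\neq 0$. By the first part of Lemma \ref{linear}, the rank of
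$\xi(\alpha)$ over $K$ is at least $\nu$. Suppose that $f\in D_\cA^i$ and
$\alpha^{\nu-2i}f=0$. Then $\xi(\alpha)^{\nu-2i}\xi(f)=0$, and the second part
of Lemma \ref{linear} gives $\xi(f)=0$. Thus $f=0$.
\end{proof}

\begin{remark}\label{theta2}
In Example \ref{theta}, let $\phi_j$ and $\psi_j$ be the two forms on the
$j^{\text{th}}$ path, both measured in the forward direction. Their sum $\tau$
does not depend on $j$. Putting $\theta_j:=\psi_j\,d\phi_j-\phi_j\,d\psi_j$, we
have
$$\frac{d\phi_j\otimes d\phi_j}{\phi_j}+\frac{d\psi_j\otimes d\psi_j}{\psi_j}
\;=\;\frac{d\tau\otimes d\tau}{\tau}+\frac{\theta_j\otimes\theta_j}{\phi_j\psi_j\tau}.$$
As $\sum c_j=0$, the flow with values $c_j$ is sent to
$\sum_j c_j\,\theta_j\otimes\theta_j/(\phi_j\psi_j\tau)$. The vectors
$\theta_j$ are linearly independent over $K$, so the rank of this element is
the number of nonzero $c_j$.
\end{remark}

\subsection{Flags}

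Let $OS\subset\Lambda^*U_K$ be the $\F$-algebra generated by the logarithmic
forms $\eta_e:=d\chi_e/\chi_e$. By the theorems of Brieskorn and
Orlik--Solomon, this is the Orlik--Solomon algebra of $\cA$. We will need the
following description of its dual \cite[Section 2]{SV}. Let
$\mathbf{F}=(F_1\subset\cdots\subset F_k)$ be a chain of flats with $F_i$ of
rank $i$, and put $F_0:=\emptyset$. There is a linear function
$\operatorname{res}_{\mathbf{F}}:OS^k\to\F$ such that
$$\operatorname{res}_{\mathbf{F}}(\eta_{e_1}\wedge\cdots\wedge\eta_{e_k})=\det(\epsilon_{ij}),
\qquad
\epsilon_{ij}:=\begin{cases}1&\text{if }e_j\in F_i\smallsetminus F_{i-1}\\
0&\text{otherwise.}\end{cases}$$
As $\mathbf{F}$ varies, these functions span the dual of $OS^k$.

\begin{proof}[Proof of Theorem \ref{flags}]
We have $\xi(\alpha)=\sum_e\eta_e\otimes a_e\,d\chi_e$, and therefore
$$\xi(\alpha)^k=\sum_{e_1,\ldots,e_k}(\eta_{e_1}\wedge\cdots\wedge\eta_{e_k})
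\otimes(a_{e_1}d\chi_{e_1}\wedge\cdots\wedge a_{e_k}d\chi_{e_k}).$$
This lies in the subspace $OS^k\otimes_\F\Lambda^kU$ of
$\Lambda^kU_K\otimes_\F\Lambda^kU=B^k(U_K)$. Apply
$\operatorname{res}_{\mathbf{F}}$ to the first factor and expand the
determinant. Each of the $k!$ permutations makes the same contribution, so the
result is
$$k!\,\bigwedge_{i=1}^k\big(\alpha(F_i)-\alpha(F_{i-1})\big)
\;=\;k!\;\alpha(F_1)\wedge\cdots\wedge\alpha(F_k).$$
Thus $\xi(\alpha)^k$ is nonzero if and only if this expression is nonzero for
some $\mathbf{F}$. The first assertion now follows from Theorem \ref{cp}, and
the second from Corollary \ref{sub}.
\end{proof}

\subsection{Real points}

We return to the setting of Section \ref{sec:real}. The coefficients in
\eqref{xi} are regular on $C$, so evaluation at a point $x\in C$ gives an
algebra homomorphism $\xi_x:D_\cA\to B(U)$. Let $U_x\subset U$ be the space of
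forms that vanish at $x$. It is dual to $V/\R x$, which has dimension $r-1$.

\begin{lemma}\label{positive}
The image of $\xi_x$ is contained in $B(U_x)$. If $\alpha\in\cK$, then
$\xi_x(\alpha)$ is a positive definite symmetric bilinear form on $V/\R x$.
\end{lemma}

\begin{proof}
For any $\alpha\in Z$, contracting the symmetric tensor $\xi_x(\alpha)$ with
$x$ gives $\sum a_e\chi_e=0$. Hence $\xi_x(\alpha)\in U_x\otimes U_x$, and the
first assertion follows because $D_\cA$ is generated in degree one.

Now let $\alpha\in\cK$ and $y\in V$. Put $\lambda_e:=a_e\chi_e(x)$ and
$t_e:=\chi_e(y)/\chi_e(x)$. Evaluating the relation $\alpha$ at $x$ and at $y$
gives $\sum\lambda_e=0$ and $\sum\lambda_et_e=0$. It follows that
$$\xi_x(\alpha)(y,y)=\sum_e\lambda_et_e^2=\sum_{e\neq e_0}\lambda_e(t_e-t_{e_0})^2.$$
We have $\lambda_e>0$ for all $e\neq e_0$, so this sum is nonnegative, and it
vanishes only if all of the $t_e$ are equal. Since the $\chi_e$ span $U$, that
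happens only if $y\in\R x$.
\end{proof}

We will also use Timorin's mixed Hodge--Riemann relations \cite{Timorin}. Let
$\omega_0,\ldots,\omega_{d-2i}$ be positive $(1,1)$-forms on a complex vector
space of dimension $d$, and put $\Theta:=\omega_1\wedge\cdots\wedge\omega_{d-2i}$.
Timorin proves that wedging with $\Theta$ is an isomorphism from $(i,i)$-forms
to $(d-i,d-i)$-forms. He also proves that, if $\varphi$ is a nonzero real
$(i,i)$-form with $\omega_0\wedge\Theta\wedge\varphi=0$, then
$(-1)^i\,\Theta\wedge\varphi\wedge\varphi$ is a positive volume form.

\begin{proof}[Proof of Theorem \ref{mixed}]
For $\alpha\in\cK$, Lemmas \ref{linear} and \ref{positive} give
$\xi_x(\alpha)^{r-1}\neq 0$. Hence $s\geq r-1$, and since $s=r-c$ we have
$s=r-1$.

The assignment $u\otimes w\mapsto\sqrt{-1}\,du\wedge d\bar w$ extends to an
algebra isomorphism from $B(U_x)\otimes\C$ to the algebra of constant forms of
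types $(i,i)$ on the complexification of $V/\R x$. It takes real symmetric
tensors to real forms, and positive definite ones to positive forms. We use it
to regard $\xi_x(f)$ as a real form for every $f\in D_\cA$.

The chamber $C$ is Zariski dense in $V$, so Theorem \ref{cp} implies that the
kernels of the maps $\xi_x$ for $x\in C$ have trivial intersection. As $D_\cA$
is finite dimensional, the same is true when $x$ ranges over a suitable finite
set $X\subset C$. Choose a positive volume form $\operatorname{vol}_x$ for each
$x\in X$, and define
$$\deg(f):=\sum_{x\in X}\xi_x(f)/\operatorname{vol}_x\qquad\text{for }f\in D_\cA^s.$$

Let $0\neq f\in D_\cA^i$, and choose $x\in X$ with $\xi_x(f)\neq 0$. By Lemma
\ref{positive}, $\xi_x(\Omega)$ is a product of $s-2i$ positive $(1,1)$-forms.
Timorin's theorem gives $\xi_x(\Omega f)\neq 0$, which proves the first
property. Suppose in addition that $\alpha_0\Omega f=0$. This equation holds
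after evaluation at each point of $X$. Every summand of
$(-1)^i\deg(\Omega f^2)$ is therefore nonnegative, and the summand
corresponding to our chosen $x$ is positive. This proves the second property.
\end{proof}

\end{document}
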